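\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\lk}{lk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}

\title{Mod $p$ homology growth by rescaling and linking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avramidi, Okun and Schreve computed the homology growth of right-angled Artin groups over every field, and used the answer to disprove the $\Fp$-Singer conjecture for odd $p$. We give simpler proofs of both theorems. The first follows from one identity between matrices, with no spectral sequence or exact sequence. For the second, we link two complexes in $S^6$ and read off linear homology growth from the intersection pairing of a closed aspherical $7$-manifold. The resulting lower bound holds along every residual chain.
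\end{abstract}

\maketitle

Our subject is the size of the Betti numbers in a tower of finite covers. A \emph{residual chain} in a group $\Gamma$ is a descending sequence of finite index normal subgroups $\Gamma_k$ with trivial intersection. Given such a chain and a field $F$, one studies the ratios $b_i(\Gamma_k;F)/[\Gamma:\Gamma_k]$. For right-angled Artin groups, Avramidi, Okun and Schreve identified their limit as a reduced Betti number of the defining complex.

\begin{theorem}[{\cite[Theorem 1]{aos}}]\label{t:raag}
For every finite flag complex $L$, every field $F$ and every residual chain $\Gamma_k$ in the right-angled Artin group $A_L$,
\[
\lim_{k\to\infty}\frac{b_i(\Gamma_k;F)}{[A_L:\Gamma_k]}=\bar b_{i-1}(L;F).
\]
\end{theorem}

Their proof adapts the $L^2$-computation of Davis and Leary \cite{dl}. It covers the Salvetti complex by tori, shows that the Mayer--Vietoris spectral sequence collapses up to a sublinear error, and compares the surviving row with a nerve. The generalizations in \cite{os,fhl} follow a similar plan.

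Here we observe that the chain complex of an $N$-sheeted cover has the same underlying vector space as $N$ copies of the augmented chain complex of $L$. An explicit endomorphism $\Phi$ with small kernel intertwines the two differentials, so they have nearly the same rank. The formula for $\Phi$ has a precedent: Papadima and Suciu \cite[\S5.3]{ps} rescale cells in the same way, by units of a commutative ring, to get chain isomorphisms (see also \cite{ls}). Our point is that the scaling factors need only commute within each simplex, and need only be nearly invertible.

The \emph{$\Fp$-Singer conjecture} asserts that, when $\Gamma$ is the fundamental group of a closed aspherical $n$-manifold and $F=\Fp$, the ratios above tend to zero for $i\ne n/2$. The other main result of \cite{aos} refutes it.

\begin{theorem}[{\cite[Theorem 4]{aos}}]\label{t:singer}
Let $p$ be an odd prime. If $n\ge7$ is odd or $n\ge14$ is even, then some closed locally CAT(0) $n$-manifold with residually finite fundamental group violates the $\Fp$-Singer conjecture.
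\end{theorem}

The original argument takes $L=S^2\cup_pD^3$ and embeds its octahedralization $OL$ in a flag $6$-sphere, using \cite{ados}. It then develops Mayer--Vietoris inequalities for Coxeter groups and inducts on vertices and on links. This yields a counterexample in one of the dimensions $3$, $5$, $7$, without saying which, for suitably chosen chains. The same authors later used skew fields and edge subdivisions to show that the $6$-sphere itself gives a counterexample \cite{edge}.

We keep their complex $OL\subset S^6$, and add an octahedralized $2$-sphere that links it. In a finite cover of the associated $7$-manifold, the two complexes carry $4$-cycles and $3$-cycles that meet only at vertices. The map $\Phi$ computes the local intersection numbers, and shows that the intersection pairing has large rank. This replaces both inductions and works for every residual chain (Proposition~\ref{p:seven}). The embedding of $OL$ is not new, but we include its proof. Thus, besides standard topology, we use only the classical results stated in Section~\ref{s:prelim}, all of which also underlie the original proof.

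\section{Right-angled groups and embeddings}\label{s:prelim}

Simplicial complexes are finite and contain the empty simplex, and $|\sigma|$ is the number of vertices of $\sigma$. Let $L$ be a flag complex with vertex set $V$. The group $A_L$ is generated by $V$, subject to the relations that adjacent vertices commute. Its classifying space is the \emph{Salvetti complex}
\[
X_L=\bigl\{t\in(\R/\Z)^V : \{v: t_v\ne0\}\in L\bigr\},
\]
which has one cubical cell $[0,1]^\sigma$ for each $\sigma\in L$. Nothing else in this section is needed for Theorem~\ref{t:raag}.

The \emph{octahedralization} $OL$ has two vertices $v^-,v^+$ for each $v\in V$. Its simplices are obtained from those of $L$ by choosing one sign for each vertex. It is a flag complex, and forgetting signs defines a simplicial map $\pi\colon OL\to L$.

For a flag PL triangulation $T$ of $S^6$ with vertices $1,\dots,m$, put
\[
P_T=\bigl\{t\in[-1,1]^m : \{j: |t_j|<1\}\in T\bigr\}.
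\]
This cube complex has $2^m$ vertices, each with link $T$. It is a closed, connected, orientable, locally CAT(0) PL $7$-manifold. Its fundamental group is the commutator subgroup of the right-angled Coxeter group of $T$, and so is residually finite. See \cite{davis} for these facts.

To construct $T$ we use two theorems of PL topology. Let $K$ be a $3$-complex and $f\colon K\to\R^6$ a PL map in general position. For disjoint oriented $3$-simplices $a,b$ of $K$, let $\varphi_f(a,b)=-\varphi_f(b,a)\in\Z$ be the intersection number of $f(a)$ and $f(b)$. The \emph{van Kampen obstruction} $o(K)$ is the class of $\varphi_f$ modulo the functions
\begin{equation}\label{e:cob}
(a,b)\longmapsto\lambda_a(\partial b)-\lambda_b(\partial a),
\end{equation}
where the $\lambda_a=-\lambda_{-a}$ are integral $2$-cochains on $K$.

\begin{theorem}[van Kampen, Shapiro, Wu; see \cite{fkt}]\label{t:vk}
The class $o(K)$ does not depend on $f$. If it vanishes, then $K$ has a PL embedding in $\R^6$.
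\end{theorem}

Composing $f$ with a reflection negates $\varphi_f$, so $2o(K)=0$.

\begin{theorem}[{Akin \cite[pp.~454--455, 468]{akin}; see \cite[\S2]{ados}}]\label{t:akin}
If a simplicial complex of dimension at most $3$ is PL embedded in $S^6$, then its triangulation extends, without subdivision, to a PL triangulation of $S^6$.
\end{theorem}

\section{Proof of Theorem \ref{t:raag}}

Let $Y\to X_L$ be any $N$-sheeted cover, possibly irregular or disconnected. Let $U$ be the $F$-vector space whose basis is the set of $N$ vertices of $Y$. Lifting the $v$-th circle of $X_L$ gives a permutation $g_v$ of this basis, and $g_v$ commutes with $g_w$ when $v$ and $w$ are adjacent. Let $c_v$ be the number of cycles of $g_v$, and put
\[
e(Y)=\sum_{\sigma\in L}\sum_{v\in\sigma}c_v.
\]

Order $V$, and write $x\otimes\sigma$ for the lift of the cube $[0,1]^\sigma$ with origin at the vertex $x$. The cellular chain groups of $Y$ are $C_i=\bigoplus_{|\sigma|=i}U\otimes\sigma$. For $\sigma=\{v_1<\dots<v_i\}$ set
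\begin{align*}
\partial(x\otimes\sigma)&=\sum_j(-1)^{j-1}(g_{v_j}-1)x\otimes(\sigma-v_j),\\
d(x\otimes\sigma)&=\sum_j(-1)^{j-1}x\otimes(\sigma-v_j),\\
\Phi(x\otimes\sigma)&=(g_{v_1}-1)\cdots(g_{v_i}-1)x\otimes\sigma.
\end{align*}
The first formula is the boundary of a cube, so $H_i(C,\partial)=H_i(Y;F)$. The second is the boundary of a simplex, so $H_i(C,d)=U\otimes\bar H_{i-1}(L;F)$.

\begin{lemma}\label{l:rank}
We have $\dim\ker\Phi\le e(Y)$ and $\bigl|b_i(Y;F)-N\bar b_{i-1}(L;F)\bigr|\le2e(Y)$.
\end{lemma}

\begin{proof}
A vector is killed by $g_v-1$ exactly when its coefficients are constant on each cycle of $g_v$, so $\dim\ker(g_v-1)=c_v$. The nullity of a product is at most the sum of the nullities of its factors, which gives the first claim.

Since the $g_v$ with $v\in\sigma$ commute, the three formulas give
\[
\Phi\,\partial=d\,\Phi.
\]
Composing a linear map with the endomorphism $\Phi$, on either side, lowers its rank by a number between $0$ and $e(Y)$. Hence $|\rk\partial_i-\rk d_i|\le e(Y)$ for all $i$. The second claim follows, because $\dim H_i(C,\partial)=\dim C_i-\rk\partial_i-\rk\partial_{i+1}$, and likewise for $d$.
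\end{proof}

Now let $Y$ be the cover corresponding to $\Gamma_k$, so that $N=[A_L:\Gamma_k]$. The length of every cycle of $g_v$ is the order of $v$ in $A_L/\Gamma_k$. This order tends to infinity, since $v$ has infinite order in $A_L$ and the chain is residual. So $e(Y)/N\to0$, and Lemma~\ref{l:rank} proves Theorem~\ref{t:raag}.\qed

\section{Linked octahedralizations in the six-sphere}

From now on $p$ is an odd prime, and homology has coefficients in $\Fp$ unless stated otherwise. Let $S$ be a flag triangulation of $S^2$. Let $L$ be a flag triangulation of $S^2\cup_pD^3$, the mapping cone of a degree $p$ map, so that $H^3(L;\Z)=\Z/p$ and $H_3(L)=\Fp$.

The next lemma is a case of the main theorem of Avramidi, Davis, Okun and Schreve \cite{ados}, and the proof is a condensed version of theirs.

\begin{lemma}\label{l:embed}
The complex $OL$ has a PL embedding in $S^6$.
\end{lemma}

\begin{proof}
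Place the vertices of $OL$ on the curve $(t,t^2,\dots,t^6)$ in the order $v_1^-<v_1^+<v_2^-<v_2^+<\cdots$, and extend linearly to $f\colon OL\to\R^6$. Orient the simplices of $OL$ and $L$ by the order of their vertices. For disjoint $3$-simplices $a,b$, let $\psi(a,b)$ equal $\varphi_f(a,b)$ if $\min a<\min b$, and $0$ otherwise. Then $\varphi_f(a,b)=\psi(a,b)-\psi(b,a)$.

Any seven points of the curve are affinely independent. So the intersection number of $f(a)$ and $f(b)$ is unchanged when their eight vertices slide along the curve without colliding. Thus $\psi(a,b)$ depends only on how the vertices of $a$ and $b$ are interleaved. This pattern is determined by $a$ and $\pi b$: whenever $a$ and $b$ both have a vertex over $v$, the sign in $b$ is opposite to the sign in $a$. Therefore $\psi(a,b)=\theta_a(\pi b)$ for some integral $3$-cochain $\theta_a$ on $L$.

Since $H^3(L;\Z)=\Z/p$, we can write $p\theta_a=\delta\mu_a$. Then $p\varphi_f$ has the form \eqref{e:cob} with $\lambda_a=\pi^*\mu_a$. So $o(OL)$ is killed by both $p$ and $2$. It vanishes, and Theorem~\ref{t:vk} applies.
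\end{proof}

Fix a generator $[L]$ of $H_3(L)$ and an orientation class $[S]\in H_2(S)$. For $\alpha\in H_3(OL)$ and $\beta\in H_2(OS)$, define degrees in $\Fp$ by $\pi_*\alpha=(\deg\alpha)[L]$ and $\pi_*\beta=(\deg\beta)[S]$. We write $\lk$ for the mod $p$ linking number in $S^6$.

\begin{lemma}\label{l:link}
There is a flag PL triangulation $T$ of $S^6$ containing $OL\sqcup OS$ as a full subcomplex, such that
\[
\lk(\alpha,\beta)=\deg\alpha\cdot\deg\beta\qquad\text{for all }\alpha\in H_3(OL),\ \beta\in H_2(OS).
\]
\end{lemma}

\begin{proof}
Embed $OL$ in $S^6$ and let $E$ be its complement. By Alexander duality, there is a class $s\in H_2(E)$ with $\lk(\alpha,s)=\deg\alpha$ for all $\alpha$. Since $OL$ has codimension $3$, the space $E$ is simply connected. So $s$ is the reduction of an integral class, and by the Hurewicz theorem $s=h_*[S]$ for some map $h\colon S\to E$. By general position, the map $h\pi$ from the $2$-complex $OS$ to the $6$-manifold $E$ is homotopic to a PL embedding. This embedding sends $\beta$ to $(\deg\beta)s$, which gives the required linking numbers.

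By Theorem~\ref{t:akin}, the flag complex $K=OL\sqcup OS$ extends to a PL triangulation of $S^6$. As in \cite[Lemma 1.2]{ados}, subdivide each simplex outside $K$ at its barycenter, in order of decreasing dimension, and call the result $T$. A simplex of $T$ is spanned by some $\sigma\in K$ and the barycenters of a chain of simplices outside $K$ that contain $\sigma$. Hence $K$ is full in $T$. Since $K$ is flag, this description can be checked on pairs of vertices, so $T$ is flag.
\end{proof}

\section{Proof of Theorem \ref{t:singer}}

Let $T$ be given by Lemma~\ref{l:link}, let $m$ be its number of vertices, and put $M=P_T$.

\begin{proposition}\label{p:seven}
For every residual chain $\Gamma_k$ in $\Gamma=\pi_1M$,
\[
\liminf_{k\to\infty}\frac{b_4(\Gamma_k;\Fp)}{[\Gamma:\Gamma_k]}\ge2^m.
\]
\end{proposition}

\begin{proof}
The cover $M_k$ corresponding to $\Gamma_k$ has $N=2^m[\Gamma:\Gamma_k]$ vertices. Let $U$ be the $\Fp$-vector space on these vertices. The \emph{type} of a cube of $M_k$ is the simplex of $T$ formed by the coordinates that vary on its image in $M$. Let $Y$ and $Y'$ be the unions of the cubes with types in $OL$ and in $OS$, respectively. They have dimensions $4$ and $3$, and $Y\cap Y'$ is the set of all $N$ vertices.

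\smallskip\noindent\emph{Step 1: $Y$ and $Y'$ are $N$-sheeted covers of $X_L$ and $X_S$, with $e(Y),e(Y')=o(N)$.}
Let $v$ be a vertex of $L$. Since $v^-$ and $v^+$ are not adjacent in $T$, these two coordinates map $M$ to the boundary $R_v$ of a square. Wrap $R_v$ four times around $\R/\Z$, sending the corners to $0$. This defines a covering map
\[
\prod_{v\in V}R_v\times\{\pm1\}^{m-2|V|}\longrightarrow(\R/\Z)^V.
\]
The preimage of $X_L$ is exactly the union of the cubes of $M$ with type in $OL$. (This is a form of the Davis--Januszkiewicz commensurability \cite{dj}.) So $Y$ covers $X_L$, with one sheet for each vertex.

The circles in $M$ over the $v$-th circle of $X_L$ are finitely many parallel copies of $R_v$. Each is a retract of $M$, and so has infinite order in $\Gamma$. As the chain is residual, the least length of a circle in $M_k$ covering one of them tends to infinity. Hence $c_v=o(N)$, and $e(Y)=o(N)$. The same argument applies to $Y'$.

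\smallskip\noindent\emph{Step 2: local degrees of cycles fill almost all of $U$.}
A cycle $z\in H_4(Y)$ cuts a small sphere around each vertex $x$ in a cycle $z_x\in H_3(OL)$. Formally, $z_x$ is the image of $z$ in $H_4(Y,Y-x)\cong H_3(OL)$. Likewise $w\in H_3(Y')$ gives cycles $w_x\in H_2(OS)$. Define $D\colon H_4(Y)\to U$ and $D'\colon H_3(Y')\to U$ by
\[
Dz=\sum_x(\deg z_x)\,x,\qquad D'w=\sum_x(\deg w_x)\,x.
\]
The corners of a cube $x\otimes\sigma$ are indexed by the subsets $\tau\subseteq\sigma$, and the corner $\tau$ is at the vertex $(\prod_{v\in\tau}g_v)x$. It is carried to the origin by $|\tau|$ reflections of the cube, so its oriented link projects under $\pi$ to $(-1)^{|\tau|}\sigma$. Summing over the corners gives
\[
\sum_{\tau\subseteq\sigma}(-1)^{|\tau|}\Bigl(\prod_{v\in\tau}g_v\Bigr)x\otimes\sigma=(-1)^{|\sigma|}\Phi(x\otimes\sigma).
\]
Thus $Dz\otimes[L]=\Phi z$ and $D'w\otimes[S]=-\Phi w$. By Step 1 and Lemma~\ref{l:rank}, the domains of $D$ and $D'$ have dimension $N+o(N)$, and their kernels have dimension $o(N)$. So both images have codimension $o(N)$ in $U$.

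\smallskip\noindent\emph{Step 3: the intersection pairing.}
The cycles $z$ and $w$ meet only at vertices, so their intersection number in the closed oriented $7$-manifold $M_k$ is a sum of local terms. In a small ball around $x$ they are the cones on $z_x$ and $w_x$. The intersection number of these cones is $\varepsilon_x\lk(z_x,w_x)$, where the sign $\varepsilon_x=\pm1$ depends only on the orientation of the ball. By Lemma~\ref{l:link},
\[
z\cdot w=\sum_x\varepsilon_x\deg z_x\deg w_x=\langle Dz,D'w\rangle,
\]
where $\langle\ ,\ \rangle$ is the diagonal form on $U$ with entries $\varepsilon_x$. This form has rank $N$, so its restriction to a pair of subspaces of codimension $o(N)$ has rank $N-o(N)$. But $z\cdot w$ depends only on the classes of $z$ and $w$ in $H_*(M_k)$. Therefore $b_4(M_k;\Fp)\ge N-o(N)$.
\end{proof}

The other dimensions come from products, as in \cite{aos}. Let $\Sigma$ be a closed hyperbolic surface of genus $2$. A connected $q$-sheeted cover of $\Sigma$ has $b_1=2q+2$. For $r\in\{1,2\}$ and $s\ge0$, the product $M^r\times\Sigma^s$ is a closed locally CAT(0) manifold of dimension $7r+2s$. A product of residual chains in the factors is a residual chain, and by the K\"unneth formula the mod $p$ Betti number in degree $4r+s$ grows linearly along it. Since $4r+s>(7r+2s)/2$, this proves Theorem~\ref{t:singer}.\qed

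\begin{remark}
Lemma~\ref{l:rank} bounds the error in Theorem~\ref{t:raag} for each individual cover, uniformly in the field. Related estimates for graph products of finite groups appear in \cite{hyp}.
\end{remark}

\begin{remark}
The parity of $p$ is used only at the end of the proof of Lemma~\ref{l:embed}. The prime $2$ behaves differently: by a recent preprint of Choi \cite{choi}, the normalized mod $2$ Betti numbers of the finite covers of any $7$-manifold $P_T$ have infimum zero in every degree.
\end{remark}

\end{document}
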